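\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Nondegenerate spheres in every dimension: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of spheres is \emph{$\beta$-nondegenerate} with respect to a point set $P$ if each member $S$ shares fewer than $\beta|S\cap P|$ points of $P$ with any other member. Extending work of Elekes--T\'oth and Apfelbaum--Sharir, Do proved that $m$ points and a $\beta$-nondegenerate family of $n$ 3-spheres in $\R^4$ have $O_{\beta,\eps}(m^{\frac{15}{19}+\eps}n^{\frac{16}{19}}+mn^{\frac23}+n)$ incidences.

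We give a short proof of this theorem. It uses the basic polynomial partitioning theorem and no earlier incidence bound, and it treats circles, 2-spheres and 3-spheres by a single inequality. The same proof gives the bound that Do conjectured for $(d-1)$-spheres in $\R^d$, for every $d$.
\end{abstract}

\section{Introduction}

\subsection{Nondegenerate hyperplanes and spheres}

Write $I(P,Q)$ for the number of incidences between a set $P$ of $m$ points and a set $Q$ of $n$ spheres in $\R^d$. When $d\geq3$, all the spheres may pass through one circle that carries all the points, so some hypothesis is needed to beat the trivial bound $mn$. For hyperplanes, Elekes and T\'oth \cite{ET} proposed the hypothesis that the points on each hyperplane do not concentrate on a smaller flat; see also Lund \cite{Lund}.

The spherical version reads as follows. Fix $\beta\in(0,1)$. A $(d-1)$-sphere $S$ is \emph{geometrically $\beta$-nondegenerate} if each of its proper subspheres has fewer than $\beta|S\cap P|$ points of $P$. For such spheres in $\R^3$, Apfelbaum and Sharir \cite{AS} obtained
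\[
I(P,Q)=O_{\beta,\eps}\left(m^{\frac{8}{11}+\eps}n^{\frac{9}{11}}+mn^{\frac12}\right),
\]
an estimate that enters Zahl's work on unit distances \cite{Zahl}. (Subscripts list the parameters on which an implied constant may depend.)

Do \cite{Do} worked with a weaker hypothesis. The family $Q$ is \emph{$\beta$-nondegenerate} if
\begin{equation}\label{eq:nondeg}
|S\cap S'\cap P|<\beta|S\cap P|\qquad\text{for all distinct }S,S'\in Q.
\end{equation}
Every family of geometrically $\beta$-nondegenerate spheres satisfies \eqref{eq:nondeg}, since $S\cap S'$ lies in a proper subsphere of $S$. Her main result is the following.

\begin{theorem}[{\cite[Theorem 1.10]{Do}}]\label{thm:Do}
Let $P$ be a set of $m$ points and $Q$ a $\beta$-nondegenerate family of $n$ $3$-spheres in $\R^4$. For every $\eps>0$,
\[
I(P,Q)=O_{\beta,\eps}\left(m^{\frac{15}{19}+\eps}n^{\frac{16}{19}}+mn^{\frac23}+n\right).
\]
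If the spheres are geometrically $\beta$-nondegenerate, the last term can be omitted.
\end{theorem}

\subsection{An additive notion of nondegeneracy}

Our argument is short mainly because it replaces the proportion $\beta$ by a number of points. For $1\leq e\leq d-1$, an \emph{$e$-sphere} is a sphere of positive radius in an $(e+1)$-flat of $\R^d$. Below, spheres always have dimension at least one.

\begin{definition}
Let $k\geq1$ be real. A sphere $S$ is \emph{$k$-robust} with respect to $P$ if $|(S\setminus F)\cap P|\geq k$ for every flat $F$ that does not contain $S$.

For real $u,k\geq1$, let $\Delta_e(u,k)$ be the supremum of $I(P,Q)/|P|$, taken over all nonempty $P\subset\R^d$ with $|P|\leq uk$ and all sets $Q$ of $e$-spheres that are $k$-robust with respect to $P$.
\end{definition}

Thus $\Delta_e(u,k)$ bounds the average number of $k$-robust $e$-spheres through a point of $P$. A $k$-robust sphere contains at least $k$ points of $P$, but it may contain many more.

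\subsection{Our results}

\subsubsection{Robust spheres}

\begin{theorem}\label{thm:robust}
For $1\leq e\leq d-1$, $u,k\geq1$ and $\theta>0$,
\begin{equation}\label{eq:robust}
\Delta_e(u,k)=O_{d,\theta}\left(u^{e-1}+u^{e+1}k^{-1-\frac1e+\theta}\right).
\end{equation}
\end{theorem}

For $\theta=2$ this follows by counting tuples of points. We prove one inequality, Lemma \ref{lem:step}, which shows that if \eqref{eq:robust} holds for some $\theta$, then it holds for $(1-\frac1d)\theta$.

\subsubsection{Nondegenerate spheres in $\R^d$}

Theorem \ref{thm:robust} quickly implies the next result. Its case $d=4$ is Theorem \ref{thm:Do}, and the general case is \cite[Conjecture 1.12]{Do}.

\begin{theorem}\label{thm:main}
Let $d\geq3$. Let $P$ be a set of $m$ points and $Q$ a $\beta$-nondegenerate family of $n$ $(d-1)$-spheres in $\R^d$. For every $\eps>0$,
\[
I(P,Q)=O_{d,\beta,\eps}\left(m^{\frac{d^2-1}{d^2+d-1}+\eps}\,n^{\frac{d^2}{d^2+d-1}}+mn^{1-\frac1{d-1}}+n\right).
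\]
If the spheres are geometrically $\beta$-nondegenerate, the last term can be omitted.
\end{theorem}

We know of no proof of Theorem \ref{thm:Do} other than the original one, and of no earlier proof of Theorem \ref{thm:main} for $d\geq5$.

\subsubsection{Relation to earlier work}

The proof in \cite{Do} first bounds incidences with nondegenerate surfaces in $\R^3$, and then adapts that argument to 2-spheres in $\R^4$. A second induction handles 3-spheres, with separate estimates for those containing a rich nondegenerate 2-sphere and those containing a rich circle. Along the way it uses vertical decompositions in three and four dimensions \cite{CEGS,Koltun}, the Pach--Sharir bound \cite{PS}, and the Elekes--T\'oth bound. We use none of these. Our only outside input is polynomial partitioning with its usual cell counts (Theorem \ref{thm:GK}).

Several ideas are borrowed. The plan of partitioning the points and then accounting for rich subspheres comes from \cite{AS,Do}, and \cite{Do} also uses generic projection. Lemmas \ref{lem:extend} and \ref{lem:core} are additive forms of arguments for flats in \cite[Section 3]{Lund}. Lemma \ref{lem:partition} is modelled on Matou\v{s}ek's partition theorem \cite{Mat}, including the repetition on leftover points; see \cite{MP} for a semi-algebraic relative. Using general position to keep most points off the partitioning hypersurface is an idea from \cite{AMS}, also used in \cite{Rubin}.

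What we add is Lemma \ref{lem:step} and the way it is iterated. The lemma charges incidences to robust subspheres \emph{inside the parts} of a partition, so a sphere that degenerates in a part is counted in the same way as one that does not. It is applied a bounded number of times, so constant factors need no attention.

\subsection{Organization}

Section \ref{sec:robust} contains two elementary lemmas, and Section \ref{sec:partition} constructs the partition. Theorem \ref{thm:robust} is proved in Section \ref{sec:count} and Theorem \ref{thm:main} in Section \ref{sec:main}. From now on, all implied constants may depend on $d$.

\section{Robust spheres}\label{sec:robust}

In this section $P$ is a set of $m$ points, and robustness refers to $P$. We use two facts about spheres. First, $e+2$ affinely independent points lie on only one $e$-sphere. Second, if a flat $F$ does not contain a sphere $S$ and $|S\cap F|\geq3$, then $S\cap F$ is a sphere of smaller dimension.

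\begin{lemma}\label{lem:extend}
A point lies on at most $(m/k)^{e+1}$ $k$-robust $e$-spheres. For $1\leq i\leq e$, an $i$-sphere lies in at most $(m/k)^{e-i}$ of them.
\end{lemma}

\begin{proof}
Let $A$ consist of the given point, or of $i+2$ affinely independent points of the given $i$-sphere, and put $j=e+2-|A|$. Let $S\supset A$ be a $k$-robust $e$-sphere. Choose $p_1,\dots,p_j\in S\cap P$ in turn, each outside the flat spanned by $A$ and the earlier choices. That flat has dimension at most $e$, so it does not contain $S$, and there are at least $k$ choices at each step. Thus $S$ gives at least $k^j$ sequences, each of which determines $S$. There are only $m^j$ sequences in all.
\end{proof}

In particular, there are finitely many $k$-robust spheres, and
\begin{equation}\label{eq:trivial}
\Delta_e(u,k)\leq u^{e+1}.
\end{equation}

\begin{lemma}\label{lem:core}
If a sphere $S$ contains more than $(d+2)k$ points of $P$, then some $k$-robust sphere $T\subseteq S$ contains all but at most $dk$ of them.
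\end{lemma}

\begin{proof}
Start with $T=S$. While $T$ is not $k$-robust, replace it by $T\cap F$, where $F\not\supseteq T$ is a flat that misses fewer than $k$ points of $T\cap P$. During the first $d$ steps more than $2k\geq2$ points survive, so each of these steps gives a sphere of smaller dimension. Hence the process stops in fewer than $d$ steps.
\end{proof}

\section{Partitioning the points}\label{sec:partition}

We recall the polynomial partitioning theorem of Guth and Katz \cite[Theorem 4.1]{GK}, together with the standard cell counts \cite[Theorems A.1 and A.2]{ST}. Here $Z(f)$ is the real zero set of $f$, and a \emph{cell} is a connected component of its complement.

\begin{theorem}\label{thm:GK}
Given $M$ points in $\R^\ell$ and an integer $D\geq1$, there is a nonzero polynomial $f$ of degree at most $D$ such that each cell contains $O_\ell(M/D^\ell)$ of the points. There are $O_\ell(D^\ell)$ cells, and the zero set of any nonzero polynomial of degree at most $4$ meets $O_\ell(D^{\ell-1})$ of them.
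\end{theorem}

This theorem says nothing about the points on $Z(f)$. To make them few, we thicken the spheres and then perturb the points.

\begin{lemma}\label{lem:partition}
There is a constant $C=C(d)$ with the following property. Let $P$ be a set of $m$ points and $Q$ a finite set of $e$-spheres in $\R^d$, and let $1\leq s\leq m$ be an integer. Then $P$ can be partitioned into parts of size at most $s$ so that every $S\in Q$ meets at most
\[
\frac{|S\cap P|}{s}+C\left(\frac ms\right)^{\frac e{e+1}}
\]
of the parts.
\end{lemma}

\begin{proof}
Put $\ell=e+1$, and project $P$ and $Q$ generically to $\R^\ell$. The points stay distinct, the spheres become ellipsoids, and no incidence is created.\footnote{Drop one dimension at a time. We must avoid the directions parallel to the flat spanned by some $S$, those joining a point of $P\setminus S$ to a point of $S$, and those joining two points of $P$. These form finitely many sets of dimension at most $e$, while the directions in $\R^N$ form a space of dimension $N-1>e$ as long as $N>\ell$.} So each $S\in Q$ is now the zero set of a quadratic polynomial $g_S$.

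\medskip\noindent\textbf{Perturbing the points:}
Choose $\delta>0$ smaller than all the nonzero values $|g_S(p)|$, where $S\in Q$ and $p\in P$. Move the points slightly, so that their coordinates become algebraically independent over $\mathbb Q$, while
\[
|g_S(p)|<\delta\ \text{ if }p\in S,\qquad |g_S(p)|>\delta\ \text{ if }p\notin S.
\]
Here and below, ``$p\in S$'' refers to the original position of $p$. A nonzero polynomial of degree at most $D$ now vanishes at fewer than $\binom{D+\ell}{\ell}$ of the points. Indeed, evaluate the monomials of degree at most $D$ at that many points. The determinant of the resulting matrix is a nonzero integer polynomial in the coordinates, so it does not vanish.

\medskip\noindent\textbf{Forming the parts:}
We proceed in rounds. Suppose that $M$ points are still unassigned, and put $D=\lfloor c(M/s)^{1/\ell}\rfloor$ for a small constant $c>0$. If $D=0$, then $M=O(s)$; we divide the remaining points into $O(1)$ parts of size at most $s$ and stop. Otherwise, apply Theorem \ref{thm:GK} to these $M$ points, and form inside each cell as many parts of size exactly $s$ as possible. This leaves fewer than $s$ points in each of $O(D^\ell)$ cells, and $O(D^\ell)$ points on $Z(f)$. The total left is $O(sD^\ell)=O(c^\ell M)$, which is at most $M/2$ once $c$ is fixed small enough.

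Say that $S$ \emph{splits} a part if it contains some but not all of its points. If $S$ splits a part formed in this round, then $g_S^2-\delta^2$ changes sign on the cell of that part, and so vanishes somewhere in that cell. There are $O(D^e)$ such cells. Each holds $O(M/D^\ell)=O(s)$ points, hence $O(1)$ parts. So $S$ splits $O((M/s)^{e/\ell})$ parts in this round, and $O((m/s)^{e/\ell})$ in all rounds together, because $M$ at least halves each time.

Apart from the final $O(1)$ parts, every other part met by $S$ consists of $s$ points of $S\cap P$. There are at most $|S\cap P|/s$ such parts.
\end{proof}

\section{Incidences with robust spheres}\label{sec:count}

In this section we prove Theorem \ref{thm:robust}. We choose a partition so coarse that a $k$-robust sphere has, on average, many more than $t$ points in each part that it meets. Lemma \ref{lem:core} then puts most of these points on subspheres that are $t$-robust within their parts. Lemma \ref{lem:extend} limits the number of spheres through each such subsphere.

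\begin{lemma}\label{lem:step}
There is a constant $K=K(d)\geq2$ such that, for $1\leq e\leq d-1$, $u\geq1$ and $1\leq t\leq k$,
\[
\Delta_e(u,k)\leq2\sum_{i=1}^e u^{e-i}\Delta_i(v,t),
\qquad\text{where }v=K\left(1+u(t/k)^{1/e}\right).
\]
\end{lemma}

\begin{proof}
Let $|P|=m\leq uk$, and let $Q$ be a set of $e$-spheres that are $k$-robust with respect to $P$. They are also $t$-robust, so if $m\leq vt$, then $I(P,Q)\leq m\Delta_e(v,t)$ and we are done. Otherwise, apply Lemma \ref{lem:partition} with $s=\lfloor vt\rfloor$. Since $s\geq vt/2$,
\[
\frac1s\leq\frac{2}{Kt}\qquad\text{and}\qquad \frac ms\leq\frac2K\left(\frac kt\right)^{\frac{e+1}e}.
\]
Every $S\in Q$ has $|S\cap P|\geq k$. So for $K$ large enough, the number of parts met by $S$ is at most
\begin{equation}\label{eq:few parts}
(C+1)\left(\frac2K\right)^{\frac12}\frac{|S\cap P|}{t}\leq\frac{|S\cap P|}{2(d+2)t}.
\end{equation}
Call an incidence $(p,S)$ \emph{good} if $p\in T\subseteq S$ for some sphere $T$ that is $t$-robust with respect to the part containing $p$. Call it \emph{bad} otherwise.

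\medskip\noindent\textbf{Bad incidences:}
By Lemma \ref{lem:core}, applied to a part $B$ with $t$ in place of $k$, a sphere $S$ has at most $(d+2)t$ bad incidences in $B$. By \eqref{eq:few parts}, it has at most $|S\cap P|/2$ bad incidences in total. So at least half of all incidences are good.

\medskip\noindent\textbf{Good incidences:}
A part $B$ has at most $vt$ points, so it has at most $|B|\Delta_i(v,t)$ incidences $(p,T)$ with $i$-spheres $T$ that are $t$-robust with respect to $B$. By Lemma \ref{lem:extend}, applied to $P$, each such $T$ lies in at most $u^{e-i}$ members of $Q$. Summing over $B$ and $i$, we find at most $m\sum_{i=1}^e u^{e-i}\Delta_i(v,t)$ good incidences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
By \eqref{eq:trivial}, the bound \eqref{eq:robust} holds for $\theta=2$. Assume that it holds for some $\theta>0$ and all $e,u,k$. We show that it then holds for $(1-\frac1d)\theta$. Finitely many repetitions bring $\theta$ below any given positive number, which proves the theorem.

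Apply Lemma \ref{lem:step} with $t=k^{1-1/e}$. Then $v=K(1+w)$, where $w=uk^{-1/e^2}\leq u$. If $w\leq1$, then $\Delta_i(v,t)=O(1)$ by \eqref{eq:trivial}, and so $\Delta_e(u,k)=O(u^{e-1})$. If $w>1$, then $v\leq2Kw$, and our assumption gives
\[
u^{e-i}\Delta_i(v,t)=O_\theta\left(u^{e-i}w^{i-1}+u^{e-i}w^{i+1}t^{-1-\frac1i+\theta}\right)
=O_\theta\left(u^{e-1}+u^{e+1}k^{-a_i}t^\theta\right),
\]
where
\[
a_i=\frac{i+1}{e^2}+\left(1-\frac1e\right)\left(1+\frac1i\right)
=1+\frac1e+\frac{(e-i)(e-i-1)}{ie^2}\geq1+\frac1e.
\]
Since $t^\theta\leq k^{(1-1/d)\theta}$, summing over $1\leq i\leq e$ gives the claim.
\end{proof}

\section{Nondegenerate spheres in $\R^d$}\label{sec:main}

It remains to pass from nondegenerate families to robust spheres. We replace each rich member of $Q$ by a robust subsphere, and use \eqref{eq:nondeg} to see that no subsphere is chosen twice.

\begin{proof}[Proof of Theorem \ref{thm:main}]
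We may assume $m,n\geq1$. Let $k\geq1$ be a parameter, and call $S\in Q$ \emph{rich} if $|S\cap P|>(d+2)k/(1-\beta)$. The other spheres contribute $O_\beta(nk)$ incidences.

Suppose there are rich spheres, so that $k\leq m$. For each rich $S$, Lemma \ref{lem:core} gives a $k$-robust sphere $T_S\subseteq S$ with
\[
|T_S\cap P|\geq|S\cap P|-dk>\beta|S\cap P|.
\]
By \eqref{eq:nondeg}, no other member of $Q$ contains $T_S$, so the spheres $T_S$ are distinct. The rich spheres therefore contribute at most $\beta^{-1}m\sum_{e=1}^{d-1}\Delta_e(m/k,k)$ incidences. Apply Theorem \ref{thm:robust} with $\theta=\eps$. The right side of \eqref{eq:robust} is largest for $e=d-1$, and $k^\eps\leq m^\eps$. Hence, whether or not there are rich spheres,
\begin{equation}\label{eq:final}
I(P,Q)=O_{\beta,\eps}\left(nk+\frac{m^{d-1}}{k^{d-2}}+\frac{m^{d+1+\eps}}{k^{d+1+\frac1{d-1}}}\right).
\end{equation}
Now take
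\[
k=\max\left\{1,\ mn^{-\frac1{d-1}},\ \left(\frac{m^{d+1+\eps}}{n}\right)^{\frac{d-1}{d^2+d-1}}\right\}.
\]
Each of the last two terms of \eqref{eq:final} is then at most $nk$, and
\[
nk\leq n+mn^{1-\frac1{d-1}}+m^{\frac{d^2-1}{d^2+d-1}+\eps}\,n^{\frac{d^2}{d^2+d-1}}.
\]
This is the required bound.

Finally, suppose the spheres are geometrically $\beta$-nondegenerate. Then no $S\cap P$ lies in a hyperplane, so each $S$ is determined by $d+1$ affinely independent points of $P$. Thus $n\leq m^{d+1}$, which is equivalent to $n\leq m^{\frac{d^2-1}{d^2+d-1}}n^{\frac{d^2}{d^2+d-1}}$, and the term $n$ can be omitted.
\end{proof}

\begin{remark}
For $d=4$, the right side of \eqref{eq:final} is $O_{\beta,\eps}(nk+m^3/k^2+m^{5+\eps}/k^{16/3})$, and the choice $k=\max\{1,\,mn^{-1/3},\,(m^{5+\eps}/n)^{3/19}\}$ gives Theorem \ref{thm:Do}.
\end{remark}

\end{document}
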